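\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dub}{D_{\overline{B}*}}
\newcommand{\udim}{\overline{\dim}_B}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Upper box dimension of generic H\"older level sets]{Upper box dimension of generic H\"older level sets on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

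\begin{abstract}
Buczolich and Maga estimated the upper box dimension of the level sets of the generic $1$-H\"older-$\alpha$ function on the Sierpi\'nski triangle. We give a short, elementary proof of their estimates, which also finds the exact value: it is $\frac{\log 3}{\log 2}-\alpha$ for every $0<\alpha<1$. The same proof gives $\udim F-\alpha$ on any self-similar set $F$ that is not totally disconnected. No separation condition and no restriction on the rotations is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The size of the level sets of a generic function reflects the geometry of its domain. For continuous functions, their Hausdorff dimension was found by Kirchheim \cite{K} on cubes and by Balka, Buczolich and Elekes \cite{BBE} on compact metric spaces. Balka \cite{B} treated packing dimension. The corresponding problem for H\"older functions on fractals was taken up by Buczolich, Maga and V\'ertesy \cite{BMV1,BMV2,BMV3}.

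In \cite{BM}, Buczolich and Maga introduced $\dub(\alpha,F)$, which measures the upper box dimension of the Lebesgue-typical level set of the generic $1$-H\"older-$\alpha$ function on $F$. Their main estimates concern the Sierpi\'nski triangle $\Delta$. With $s=\frac{\log3}{\log2}$, they proved
$$s-1\le \dub(\alpha,\Delta)\le s-\alpha\qquad(0<\alpha<1),$$
together with a sequence of lower bounds that come very close to $s-\alpha$ near the points $\alpha_n=\frac{s}{2n}$ \cite[Theorems 4.1 and 4.6]{BM}. The bound $s-1$ rests on piecewise affine approximation and a Marstrand-type slicing theorem, and it extends to a class of self-similar sets \cite[Theorem 3.10]{BM}. The finer bounds require iterated zigzag functions, whose level sets are computed by solving a system of six recursions and using normal numbers. Both arguments need a further result to pass from a dense set of functions to a residual one.

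The aim of this paper is to replace all of this by one elementary argument. It shows that
$$\dub(\alpha,F)=\udim F-\alpha\qquad(0<\alpha<1)$$
for every self-similar set $F$ that is not totally disconnected. This contains the bounds above and answers Questions 5.3 and 5.4 of \cite{BM}: the restriction on directions is unnecessary, and the upper bound on $\Delta$ is the true value. The exponent $p-\alpha$ is familiar on the cube $[0,1]^p$; see \cite{ABK} for prevalent functions on the interval and \cite{ES} for explicit constructions.

The idea is a count at a single scale. A self-similar set of dimension $s$ contains nearly $\delta^{-s}$ copies of itself that are $\delta$ apart. A H\"older-$\alpha$ function can sweep through a range of length about $\delta^\alpha$ on each copy. If these ranges are spread evenly over $[0,1]$, then every level meets nearly $\delta^{\alpha-s}$ copies. We obtain an even spread by labelling the copies with pairs of digits and letting the function read only the second digit of each pair. By the intermediate value theorem the count survives small perturbations, so we get open sets of functions directly and never have to compute a level set.

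Several ingredients are borrowed. The upper bound is the averaging argument of \cite[Lemma 3.9]{BM}. Inserting rescaled copies of a building block, and using connectedness for stability, both appear in \cite{BM} as well. Passing to separated copies of a self-similar set is in the spirit of Falconer \cite{F}. Reading an address as a digit expansion is the classical device behind the Cantor function; see \cite{KMZ} for general H\"older maps of ultrametric sets onto intervals.

Section \ref{sec:prelim} fixes the notation and proves a standard extension lemma.

Section \ref{sec:box} contains the proof of the formula. It also shows that \cite[Theorem 3.8]{BM}, on the existence of a generic value for more general compact sets, needs an additional hypothesis.

In Section \ref{sec:sier} we deduce the estimates on the Sierpi\'nski triangle, and Section \ref{sec:open} lists two questions. Numbered statements of \cite{BM} are quoted from its arXiv version. None of them is used in our proofs.

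\section{Notation and preliminaries}\label{sec:prelim}

Lebesgue measure on $\R$ is denoted by $\lambda$. For a bounded set $A\subset\R^p$, let $N_\delta(A)$ be the largest number of points of $A$ with mutual distances at least $\delta$. For nonempty $A$,
$$\udim A=\limsup_{\delta\to0+}\frac{\log N_\delta(A)}{-\log\delta}.$$
One may equally use covers by sets of diameter at most $\delta$, and restrict to $\delta=2^{-n}$.

Let $F\subset\R^p$ be nonempty and compact, and let $0<\alpha\le1$. A function is \emph{$c$-H\"older-$\alpha$} if $|f(x)-f(x')|\le c|x-x'|^\alpha$ for all $x,x'$ in its domain. The $c$-H\"older-$\alpha$ functions $F\to\R$ form a complete metric space $C_c^\alpha(F)$ under the supremum norm $\|\cdot\|$. We write $B(f,\eps)$ for open balls in $C_1^\alpha(F)$. Following \cite{BM}, put
$$\dub^f(F)=\inf\big\{d:\lambda\{r\in f(F):\udim f^{-1}(r)\le d\}>0\big\}$$
if $\lambda(f(F))>0$, and $\dub^f(F)=0$ otherwise. Then
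$$\dub(\alpha,F)=\inf_{\cG}\,\sup_{f\in\cG}\dub^f(F),$$
where $\cG$ runs over the dense $G_\delta$ subsets of $C_1^\alpha(F)$. Any two such subsets intersect. Hence if $\dub^f(F)$ is constant on one of them, this constant is $\dub(\alpha,F)$.

Let $\cL$ be the set of Lipschitz functions on $F$ that are $c$-H\"older-$\alpha$ for some $c<1$. Part (a) of the next lemma is McShane's theorem \cite{M}; for part (b) compare \cite[Lemma 4.2]{BMV1}. One formula proves both.

\begin{lemma}\label{lem:ext}
Assume $\diam F\le1$.
\begin{itemize}
\item[(a)] A $c$-H\"older-$\alpha$ function on a nonempty set $E\subset F$ extends to an element of $C_c^\alpha(F)$.
\item[(b)] $\cL$ is dense in $C_1^\alpha(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega$ be concave and increasing on $[0,\infty)$ with $\omega(0)=0$, hence subadditive. For bounded $f:E\to\R$, the function
$$\tilde f(x)=\inf_{y\in E}\big(f(y)+\omega(|x-y|)\big)\qquad(x\in F)$$
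satisfies $|\tilde f(x)-\tilde f(x')|\le\omega(|x-x'|)$. For (a), take $\omega(t)=ct^\alpha$; then $\tilde f=f$ on $E$. For (b), take $E=F$, $f\in C_1^\alpha(F)$ and $\omega(t)=\min\{kt,(1-\frac1k)t^\alpha\}$ with $k\ge2$. Then $\tilde f\in\cL$. Since $t^\alpha-\omega(t)\le k^{-\alpha}$ on $[0,1]$, we have $f-k^{-\alpha}\le\tilde f\le f$.
\end{proof}

The set $F$ is \emph{self-similar} if $F=\bigcup_{i=1}^m\Psi_i(F)$ for some contracting similarities $\Psi_i$. We denote the least of their ratios by $q$.

\begin{lemma}\label{lem:copies}
Let $F$ be self-similar with $\diam F=1$, and let $0<\rho<1$. If finitely many points $x_i\in F$ have mutual distances at least $3\rho$, then there are similarities $T_i$ with ratios in $[q\rho,\rho]$ such that $x_i\in T_i(F)\subset F$ and the sets $T_i(F)$ have mutual distances at least $\rho$.
\end{lemma}

\begin{proof}
Choose $l_1,l_2,\dots$ with $x_i\in\Psi_{l_1}\circ\dots\circ\Psi_{l_n}(F)$ for all $n$. Let $T_i$ be the first of these compositions whose ratio is at most $\rho$. Its ratio is at least $q\rho$, and $T_i(F)$ lies within distance $\rho$ of $x_i$.
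\end{proof}

\section{Upper box dimension on self-similar sets}\label{sec:box}

We begin with the upper bound, which holds for every function.

\begin{lemma}\label{lem:upper}
Let $0<\alpha\le1$, and let $F$ be compact with $s=\udim F\ge\alpha$. If $f\in C_1^\alpha(F)$, then $\udim f^{-1}(r)\le s-\alpha$ for almost every $r\in f(F)$.
\end{lemma}

\begin{proof}
Fix $t>s$. For each $n$, cover $F$ by $O(2^{nt})$ compact subsets of diameter at most $2^{-n}$, and let $m_n(r)$ of them meet $f^{-1}(r)$. Each subset has an image of measure at most $2^{-n\alpha}$, so $\int m_n\,d\lambda=O(2^{n(t-\alpha)})$. Thus $\sum_n n^{-2}2^{-n(t-\alpha)}m_n$ is integrable, hence finite almost everywhere. Where it is finite, $\udim f^{-1}(r)\le t-\alpha$. Let $t\downarrow s$ along a sequence.
\end{proof}

In the next two lemmas, $0<\alpha<1$, and $F$ is a self-similar set of diameter $1$ containing a connected set $K$ with two distinct points $y,z$. We put $s=\udim F$. A Lipschitz function maps $K$ onto a nondegenerate interval, so $s\ge1$.

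First we construct the building block. It is essential that $M$ does not depend on the scale $\sigma$.

\begin{lemma}\label{lem:block}
Let $0<d<s-\alpha$. There is $M\ge1$ with the following property. For arbitrarily small $\sigma>0$ there are $h\in C_M^\alpha(F)$ with $\|h\|\le2M$, and $\gamma>0$, such that
$$N_\sigma(\tilde h^{-1}(r))\ge\sigma^{-d}$$
whenever $r\in[0,1]$ and $\tilde h:F\to\R$ is continuous with $\|\tilde h-h\|<\gamma$.
\end{lemma}

\begin{proof}
Since $d+\alpha<s$, we can fix $0<\rho<1$ with $N_{3\rho}(F)\ge4(q\rho)^{-d-\alpha}$. Put
$$\theta=q\rho,\qquad a=\lceil\theta^{-d}\rceil,\qquad b=\lceil\theta^{-\alpha}\rceil,\qquad M=(b+3)|y-z|^{-\alpha}.$$
Then $ab\le N_{3\rho}(F)$. Lemma \ref{lem:copies} gives similarities $S_{i,j}$, for $0\le i<a$ and $0\le j<b$, with ratios at least $\theta$, such that the sets $S_{i,j}(F)\subset F$ have mutual distances at least $\theta$.

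Let $n\ge1$ be arbitrary, and put $\sigma=\theta^n$ and $\gamma=b^{-n}$. For a word $w=(i_1,j_1)\dots(i_n,j_n)$ let
$$S_w=S_{i_1,j_1}\circ\dots\circ S_{i_n,j_n},\qquad v(w)=\sum_{k=1}^n j_kb^{-k}.$$
If $w$ and $w'$ first differ in the $k$th pair, then
\begin{equation}\label{eq:words}
\dist(S_w(F),S_{w'}(F))\ge\theta^k,\qquad |v(w)-v(w')|\le b^{1-k}.
\end{equation}
Define $h$ at two points of each set $S_w(K)$ by
$$h(S_w(y))=v(w)-\gamma,\qquad h(S_w(z))=v(w)+2\gamma.$$
Two points belonging to the same word are at least $\theta^n|y-z|$ apart, and their values differ by $3\gamma\le3\theta^{n\alpha}$. Two points belonging to words as in \eqref{eq:words} are at least $\theta^k$ apart, and their values differ by at most $b^{1-k}+3\gamma\le(b+3)\theta^{k\alpha}$. So $h$ is $M$-H\"older-$\alpha$, and by Lemma \ref{lem:ext}(a) it extends to $h\in C_M^\alpha(F)$. As $h$ takes the value $-\gamma$, we have $\|h\|\le M+\gamma\le2M$.

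Now let $r$ and $\tilde h$ be as in the statement. Choose the digits $j_1,\dots,j_n$ so that $v(w)\le r\le v(w)+\gamma$. For each of the $a^n$ choices of $i_1,\dots,i_n$,
$$\tilde h(S_w(y))<r<\tilde h(S_w(z)),$$
so $\tilde h^{-1}(r)$ meets the connected set $S_w(K)$. By \eqref{eq:words} these sets are at least $\sigma$ apart. Hence $N_\sigma(\tilde h^{-1}(r))\ge a^n\ge\sigma^{-d}$.
\end{proof}

Next we insert copies of the block into a Lipschitz function. Each copy has width and height of order $\rho$. Its cost in the H\"older constant is therefore of order $\rho^{1-\alpha}$, which tends to zero with $\rho$.

\begin{lemma}\label{lem:insert}
Let $0<d<s-\alpha$, $g\in\cL$ and $\eps>0$. There are $\delta\in(0,\eps)$ and a nonempty open set $\cV\subset B(g,\eps)$ such that every $f\in\cV$ satisfies $\lambda(f(F))>0$ and
$$N_\delta(f^{-1}(r))\ge\delta^{-d}\qquad\text{for all }r\in g(F).$$
\end{lemma}

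\begin{proof}
Let $g$ be $L$-Lipschitz and $c$-H\"older-$\alpha$, where $L\ge1$ and $0<c<1$. Fix $d'\in(d,s-\alpha)$, let $M$ be given by Lemma \ref{lem:block} for $d'$, and put $C=14LM/q$. Fix $0<\rho<1$ with
\begin{equation}\label{eq:rho}
2C\rho^{1-\alpha}<\min\{\eps,1-c\}.
\end{equation}
Then take $\sigma,h,\gamma$ from Lemma \ref{lem:block}, with $\sigma$ so small that $\delta:=q\rho\sigma<\eps$ and $\sigma^{-d'}\ge\delta^{-d}$.

Put $\eta=3L\rho$ and $r_1=\min g(F)$. Let $r_{i+1}$ be the least element of $g(F)\cap[r_i+\eta,\infty)$, as long as this set is nonempty. The finitely many intervals $[r_i,r_i+\eta]$ cover $g(F)$. Pick $x_i\in g^{-1}(r_i)$. These points are at least $\eta/L=3\rho$ apart, so Lemma \ref{lem:copies} provides similarities $T_i$. On $E=\bigcup_iT_i(F)$ define
$$e(x)=r_i+\eta\,h(T_i^{-1}(x))-g(x)\qquad(x\in T_i(F)).$$
Then $|e|\le L\rho+2M\eta\le C\rho/2$. If $x,x'$ lie in different sets $T_i(F)$, then $|x-x'|\ge\rho$, so
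$$|e(x)-e(x')|\le C\rho\le C\rho^{1-\alpha}|x-x'|^\alpha.$$
If they lie in the same set, then $|x-x'|\le\rho$, so
$$|e(x)-e(x')|\le\eta M\Big(\frac{|x-x'|}{q\rho}\Big)^{\alpha}+L|x-x'|\le C\rho^{1-\alpha}|x-x'|^\alpha.$$
By Lemma \ref{lem:ext}(a), $e$ extends to a $C\rho^{1-\alpha}$-H\"older-$\alpha$ function on $F$, and then $\|e\|\le2C\rho^{1-\alpha}$. By \eqref{eq:rho}, the function $f_0=g+e$ belongs to $C_1^\alpha(F)$ and to $B(g,\eps)$. It satisfies $f_0\circ T_i=r_i+\eta h$ on $F$.

Let $\cV=B(f_0,\eta\gamma)\cap B(g,\eps)$. Suppose that $f\in\cV$ and $r\in[r_i,r_i+\eta]$. The function $\tilde h=(f\circ T_i-r_i)/\eta$ satisfies $\|\tilde h-h\|<\gamma$, and $T_i$ maps its level set at $(r-r_i)/\eta\in[0,1]$ into $f^{-1}(r)$. Since $T_i$ has ratio at least $q\rho$, Lemma \ref{lem:block} gives $N_\delta(f^{-1}(r))\ge\sigma^{-d'}\ge\delta^{-d}$. In particular $f(F)$ contains $[r_1,r_1+\eta]$.
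\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, let $F\subset\R^p$ be a self-similar set that is not totally disconnected, and put $s=\udim F$. There is a dense $G_\delta$ set $\cG\subset C_1^\alpha(F)$ such that every $f\in\cG$ satisfies $\lambda(f(F))>0$ and
$$\udim f^{-1}(r)=s-\alpha\qquad\text{for almost every }r\in f(F).$$
Consequently $\dub^f(F)=\dub(\alpha,F)=s-\alpha$ for all $f\in\cG$. If $F$ is connected, then moreover $\udim f^{-1}(r)\ge s-\alpha$ for all $f\in\cG$ and all $r\in(\min f,\max f)$.
\end{theorem}

\begin{proof}
For $t>0$, the map $f\mapsto t^\alpha f(\cdot/t)$ is a homeomorphism from $C_1^\alpha(F)$ onto $C_1^\alpha(tF)$ that only rescales levels and level sets. So we may assume $\diam F=1$. Fix positive numbers $d_k\uparrow s-\alpha$ with $d_k<s-\alpha$.

Call a pair $(g,\eps)$, where $g\in\cL$ and $0<\eps<1/k$, \emph{$k$-admissible} if
$$\lambda\{r:0<\dist(r,g(F))<\eps\}<2^{-k}.$$
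For fixed $g$ and $k$ this holds for all small $\eps$, as these bounded sets decrease to the empty set. Let $\cG_k$ be the union, over all $k$-admissible pairs, of the sets $\cV$ given by Lemma \ref{lem:insert} with $d=d_k$. It is open and its closure contains $\cL$, so it is dense by Lemma \ref{lem:ext}(b). Thus $\cG=\bigcap_k\cG_k$ is a dense $G_\delta$ set.

Let $f\in\cG$. Then $\lambda(f(F))>0$, and for each $k$ there are $g_k\in\cL$ and $\delta_k<1/k$ with
$$\|f-g_k\|<1/k,\qquad\lambda(f(F)\setminus g_k(F))<2^{-k},$$
$$N_{\delta_k}(f^{-1}(r))\ge\delta_k^{-d_k}\qquad\text{for all }r\in g_k(F).$$
So $\udim f^{-1}(r)\ge s-\alpha$ whenever $r\in g_k(F)$ for all large $k$. By the Borel--Cantelli lemma this applies to almost every $r\in f(F)$. If $F$ is connected, it applies to every $r\in(\min f,\max f)$, because each $g_k(F)$ is an interval and $g_k\to f$. Lemma \ref{lem:upper} gives the reverse inequality for almost every $r\in f(F)$.
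\end{proof}

In \cite[Definition 3.5]{BM}, a set $F$ is said to have \emph{nice connection type} if it admits a sequence of countable covers, resembling the grids of closed dyadic cubes, such that $F\cap H$ has countably many components for every member $H$ of these covers. In particular $F$ is then a countable union of connected sets. We recover \cite[Theorem 3.10]{BM}, without its hypothesis of finitely many directions.

\begin{corollary}\label{cor:general}
Let $0<\alpha<1$, and let $F$ be a self-similar set that is connected or has nice connection type. Then $\dub(\alpha,F)\ge\max\{0,\dim_HF-1\}$, and $\dub^f(F)=\dub(\alpha,F)$ on a dense $G_\delta$ subset of $C_1^\alpha(F)$.
\end{corollary}

\begin{proof}
If $F$ is countable, then $\dim_HF=0$ and $\dub^f(F)=0$ for all $f$. Otherwise $F$ contains a connected set with more than one point. Then Theorem \ref{thm:main} applies, and $\udim F\ge\max\{1,\dim_HF\}$.
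\end{proof}

\begin{remark}\label{rem:counter}
The last assertion of the corollary is stated in \cite[Theorem 3.8]{BM} for all compact sets of nice connection type and all $0<\alpha\le1$. In that generality it is false, for every such $\alpha$. Let
$$Q=[-\tfrac14,\tfrac14]^2,\qquad I=[\tfrac14,\tfrac12]\times\{0\},\qquad F=Q\cup I.$$
Every closed dyadic square meets $F$ in a union of at most two convex sets, so $F$ has nice connection type. As $\diam F<1$, the coordinate functions $\pi_1,\pi_2$ belong to $C_1^\alpha(F)$.

If $f\in B(\pi_1,\frac18)$, then $\max_Qf<\frac38<\max_If$. So a whole interval of levels is attained on $I$ only, and Lemma \ref{lem:upper} applied to $f|_I$ gives $\dub^f(F)\le1-\alpha$.

If $f\in B(\pi_2,\frac18)$, then $f(I)\subset(-\frac18,\frac18)\subset f(Q)$. So for each $r\in(\min f,\max f)$ there are interior points $u,u'$ of $Q$ with $f(u)<r<f(u')$. All small translates of the segment $[u,u']$ meet $f^{-1}(r)$. Hence an orthogonal projection of $f^{-1}(r)$ contains a segment, and $\dub^f(F)\ge1$.

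A dense set meets both balls, so $\dub^f(F)$ is not constant on it. The step that fails in \cite{BM} is the passage from a lower bound for $\dub^f(F)$ to the same bound on a small piece of $F$. The applications made there concern self-similar sets with $\alpha<1$, and are covered by Corollary \ref{cor:general}.
\end{remark}

\section{\texorpdfstring{$\dub$}{The generic value} on the Sierpi\'nski triangle}\label{sec:sier}

The Sierpi\'nski triangle $\Delta$ is connected and self-similar, and $\udim\Delta=\frac{\log3}{\log2}$. Lemma \ref{lem:upper} for $F=\Delta$ is \cite[Theorem 4.1]{BM}. The next result contains \cite[Theorem 4.6]{BM}.

\begin{theorem}\label{thm:sier}
For every $0<\alpha<1$,
$$\dub(\alpha,\Delta)=\frac{\log3}{\log2}-\alpha>\frac{\log3}{\log2}-1.$$
In particular, let $n\ge1$ and
$$x_{n,0}=3^{2n-1}+3^{n-1},\qquad x_{n,1}=3^{2n-1}-3^{n-1},\qquad x_{n,2}=3^{2n-1}-1.$$
If $\alpha<\alpha_n=\frac{\log3}{2n\log2}$, then
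$$\dub(\alpha,\Delta)>\frac{\log\sqrt[3]{x_{n,0}x_{n,1}x_{n,2}}}{\log2^{2n}}\ge\frac{\log(3^{2n-1}-1)}{\log2^{2n}}.$$
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{thm:main}. For the second, put $X=3^{2n-1}$. The product $x_{n,0}x_{n,1}x_{n,2}=(X^2-X/3)(X-1)$ lies between $(X-1)^3$ and $X^3$, and
$$\frac{\log X}{\log2^{2n}}=\frac{\log3}{\log2}-\alpha_n<\frac{\log3}{\log2}-\alpha.\qedhere$$
\end{proof}

\begin{remark}
The level sets of the building blocks in \cite{BM} are unions of horizontal sections of $\Delta$. Different rows contain different numbers of triangles, so the rows have to be balanced against each other, and this is done only for special exponents. In Lemma \ref{lem:block} the copies are labelled without regard to their position, so the balance is automatic for every $\alpha$. For the same reason no new calculation is needed on other sets. For instance, the value is $\frac{\log8}{\log3}-\alpha$ on the Sierpi\'nski carpet and $p-\alpha$ on $[0,1]^p$.
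\end{remark}

\section{Open problems}\label{sec:open}

The argument above leaves the following two points undecided.

\begin{question}
Is $\dub(1,F)=\udim F-1$ for every connected self-similar set $F$ with more than one point? Lemma \ref{lem:upper} gives one inequality, but the choice of $\rho$ in \eqref{eq:rho} requires $\alpha<1$.
\end{question}

\begin{question}
For which compact sets $F$ is $\dub^f(F)$ constant on a dense $G_\delta$ subset of $C_1^\alpha(F)$? Remark \ref{rem:counter} shows that connectedness and nice connection type together are not enough.
\end{question}

\end{document}
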